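# A short proof that exact factorizations of fusion rings are bicrossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller, Peña Pollastri and Plavnik proved that every exact factorization of fusion rings is the bicrossed product of a matched pair. We derive this from one instance of the associative law and the presentation of the universal grading group by generators and relations. The proof uses no adjoint subrings, based modules or Frobenius–Perron dimensions, and it also works in infinite rank. The descriptions of the universal grading group and the adjoint subring, which were inputs to the original proof, become corollaries.

## 1. Introduction

A group with an exact factorization $G=HK$ is the bicrossed (Zappa–Szép) product of a matched pair of groups; see [T]. Gelaki [G] introduced exact factorizations of fusion categories. Müller, Peña Pollastri and Plavnik determined their fusion rules by proving the following.

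> **[MPP, Theorem 3.14].** If $R=A\bullet C$ is an exact factorization of fusion rings, then there is a matched pair of fusion rings between $A$ and $C$ such that $R\cong A\bowtie C$.

**The known proof.** The only proof I know of is the original one. The later papers [MPP2] and [ENO2] quote the theorem or its consequences from [MPP]. That proof starts by rewriting each product $ca$ of basis elements as $a'c'$, and then has four stages.

1. It shows that $a'$ depends on $c$, and $c'$ on $a$, only through the universal degree. This takes two inductions and complete reducibility of based modules [MPP, 3.17–3.20].
2. It proves the factorization of adjoint subrings $R_{\rm ad}=A_{\rm ad}\bullet C_{\rm ad}$ [MPP, 3.21].
3. It deduces the factorization of universal grading groups $U(R)=U(A)\bullet U(C)$ by counting Frobenius–Perron dimensions, using [ENO1, Proposition 8.20]. This supplies the matched pair of groups [MPP, 3.22].
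4. It checks the remaining axioms [MPP, 3.23].

**What is new.** We replace stages 1–3 by one observation. If $B(C)$ is the basis of $C$, then the rule

$$(h,c)\cdot a=(h\,|a'|,\;c'),\qquad\text{where } ca=a'c',$$

respects the defining relations of $U(A)$. It is therefore an action of $U(A)$ on the set $U(A)\times B(C)$.

The second coordinate does the work of stage 1, by a standard use of the universal property (compare [ENO2, Lemma 2.1]). The first coordinate is the main point. It produces the matched pair of groups directly, so the proof never needs $R_{\rm ad}$ or $U(R)$. As nothing is counted, the finite rank hypothesis can be dropped.

**What is borrowed.** The definitions, the rewriting $ca=a'c'$, and the comparison of coefficients in Step 1 below come from [MPP]. The presentation of the universal grading group is the "chain group" of Baumgärtel–Lledó [BL] and Müger [M]; the monoid form used here appears in [C]. Proving that something is well defined by constructing an action on a set is a classical device, often called van der Waerden's trick. Everything used in the proof of the theorem is proved below.

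The construction of bicrossed products of fusion *categories* in [MPP, §4] is a separate result, which we do not treat.

## 2. Definitions and statement

### Based rings

A *based ring* is a ring $R$ with a $\mathbb Z$-basis $B(R)$ containing $1$, such that:

- the structure constants in $xy=\sum_z N_{x,y}^z\,z$ are non-negative;
- there is an involution $x\mapsto x^*$ of $B(R)$ that extends to an anti-automorphism of $R$ and satisfies $N_{x,y}^1=\delta_{y,x^*}$.

A *fusion ring* is a based ring with a finite basis. A *based subring* is a subring spanned by a $*$-stable subset of the basis containing $1$.

We write $z\le u$ if the basis element $z$ has positive coefficient in $u$. A product $xy$ of basis elements is never zero, because $y\le x^*xy$.

An *exact factorization* $R=A\bullet C$ is a pair of based subrings such that multiplication is a bijection $B(A)\times B(C)\to B(R)$. This is equivalent to [MPP, Definition 3.7]; see Remark 3. Throughout, $a,a',a_1,\dots$ denote elements of $B(A)$, and $c,c',\dots$ denote elements of $B(C)$.

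### Gradings

A *grading* of a based ring $A$ by a group $H$ is a map $a\mapsto|a|$ from $B(A)$ to $H$ such that

$$|1|=e,\qquad |a|=|a_1||a_2|\quad\text{whenever } a\le a_1a_2. \tag{U}$$

It is *faithful* if it is onto. We write $B(A)_h$ for the set of basis elements of degree $h$.

Let $U(A)$ be the *monoid* with one generator $|a|$ for each $a\in B(A)$ and with defining relations (U). Since $a_1a_2\ne0$, a product of two generators equals a generator. So every element of $U(A)$ has the form $|a|$. Since $1\le aa^*$ and $1\le a^*a$, the monoid is a group, with $|a|^{-1}=|a^*|$.

Thus $A$ is faithfully graded by $U(A)$, and by construction every grading factors uniquely through this one. It is the *universal grading* of $A$.

### Matched pairs

A *matched pair* between $A$ and $C$ [MPP, Definition 3.10] consists of:

- faithful gradings of $A$ by a group $H$ and of $C$ by a group $K$;
- a left action $\blacktriangleright$ of $K$ on the set $H$, and a $\mathbb Z$-linear left action $\triangleright$ of $K$ on $A$;
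- a right action $\blacktriangleleft$ of $H$ on the set $K$, and a $\mathbb Z$-linear right action $\triangleleft$ of $H$ on $C$.

These must satisfy

$$
\begin{array}{lll}
\text{(M1)} & k\blacktriangleright(hh')=(k\blacktriangleright h)\big((k\blacktriangleleft h)\blacktriangleright h'\big), & (kk')\blacktriangleleft h=\big(k\blacktriangleleft(k'\blacktriangleright h)\big)(k'\blacktriangleleft h),\\[3pt]
\text{(M2)} & k\triangleright B(A)_h=B(A)_{k\blacktriangleright h}, & B(C)_k\triangleleft h=B(C)_{k\blacktriangleleft h},\\[3pt]
\text{(M3)} & k\triangleright(aa')=(k\triangleright a)\big((k\blacktriangleleft|a|)\triangleright a'\big), & (cc')\triangleleft h=\big(c\triangleleft(|c'|\blacktriangleright h)\big)(c'\triangleleft h),\\[3pt]
\text{(M4)} & k\triangleright1=1, & 1\triangleleft h=1.
\end{array}
$$

The *bicrossed product* $A\bowtie C$ [MPP, Definition 3.12] is $A\otimes_{\mathbb Z}C$, with basis $a\bowtie c:=a\otimes c$ and operations

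$$
\begin{aligned}
(a\bowtie c)(a'\bowtie c')&=a\,(|c|\triangleright a')\bowtie(c\triangleleft|a'|)\,c',\\
(a\bowtie c)^*&=(|c|^{-1}\triangleright a^*)\bowtie(c^*\triangleleft|a|^{-1}).
\end{aligned}
$$

**Theorem 1.** *Let $R=A\bullet C$ be an exact factorization of based rings, of finite or infinite rank. Give $A$ and $C$ their universal gradings, by $H=U(A)$ and $K=U(C)$. There is a unique matched pair with these gradings for which*

$$A\bowtie C\to R,\qquad a\bowtie c\mapsto ac,$$

*is an isomorphism of based rings.*

In finite rank, the existence statement is [MPP, Theorem 3.14], with the same matched pair as is constructed there.

## 3. Proof of Theorem 1

The product $ca=(a^*c^*)^*$ is a basis element. So there are unique $c\triangleright a\in B(A)$ and $c\triangleleft a\in B(C)$ with

$$ca=(c\triangleright a)(c\triangleleft a).$$

Extend the operations $\triangleright$ and $\triangleleft$ bilinearly. Taking $a=1$ or $c=1$ gives

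$$c\triangleright1=1,\qquad c\triangleleft1=c,\qquad 1\triangleright a=a,\qquad 1\triangleleft a=1. \tag{1}$$

Passing to the exact factorization $R^{\rm op}=C^{\rm op}\bullet A^{\rm op}$ reverses all products, and exchanges $A$ with $C$ and $\triangleright$ with $\triangleleft$. Hence the mirror image of each statement proved below also holds.

**Step 1: associativity.** Expanding both sides of $c(a_1a_2)=(ca_1)a_2$ gives

$$\sum_a N_{a_1,a_2}^a\,(c\triangleright a)(c\triangleleft a)=\Big[(c\triangleright a_1)\big((c\triangleleft a_1)\triangleright a_2\big)\Big]\,\big((c\triangleleft a_1)\triangleleft a_2\big).$$

The square bracket lies in $A$, so every basis element occurring on the right has the same $C$-factor, namely $(c\triangleleft a_1)\triangleleft a_2$. There is no cancellation on the left. Comparing first the $C$-factors and then the $A$-factors, we get

$$c\triangleleft a=(c\triangleleft a_1)\triangleleft a_2\qquad\text{for all } a\le a_1a_2, \tag{2}$$

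$$c\triangleright(a_1a_2)=(c\triangleright a_1)\big((c\triangleleft a_1)\triangleright a_2\big). \tag{3}$$

If $a\le a_1a_2$, then $c\triangleright a\le c\triangleright(a_1a_2)$. So taking degrees in (3) gives

$$|c\triangleright a|=|c\triangleright a_1|\,\big|(c\triangleleft a_1)\triangleright a_2\big|\qquad\text{for all } a\le a_1a_2. \tag{4}$$

**Step 2: passing to degrees.** Let each $a\in B(A)$ operate on the set $H\times B(C)$ by

$$(h,c)\cdot a=\big(h\,|c\triangleright a|,\;c\triangleleft a\big).$$

By (1), the element $1$ operates as the identity. By (2) and (4),

$$(h,c)\cdot a=\big((h,c)\cdot a_1\big)\cdot a_2\qquad\text{whenever } a\le a_1a_2.$$

These are the defining relations (U) of the monoid $H$, so we have a right action of $H$. In particular, $(e,c)\cdot a$ depends on $a$ only through $|a|$. This statement and its mirror image say:

- $c\triangleleft a$ and $|c\triangleright a|$ depend on $a$ only through $|a|$;
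- $c\triangleright a$ and $|c\triangleleft a|$ depend on $c$ only through $|c|$.

Since both gradings are faithful, the following four operations are therefore well defined:

$$|c|\triangleright a:=c\triangleright a,\qquad c\triangleleft|a|:=c\triangleleft a,\qquad |c|\blacktriangleright|a|:=|c\triangleright a|,\qquad |c|\blacktriangleleft|a|:=|c\triangleleft a|.$$

**Step 3: reading off the axioms.** By (1) and (2), $\triangleleft$ is a right action of $H$ on $B(C)$, and hence a linear action on $C$. Taking degrees shows that $\blacktriangleleft$ is a right action of $H$ on $K$.

By definition, $h$ maps $B(C)_k$ into $B(C)_{k\blacktriangleleft h}$, and $h^{-1}$ gives the inverse map. This is the second half of (M2). The first halves of (M1), (M3) and (M4) are (4), (3) and (1) respectively. The remaining axioms are the mirror images of those just checked. So we have a matched pair.

The map $a\bowtie c\mapsto ac$ is a bijection of bases. It preserves the product and the involution because

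$$
\begin{aligned}
(ac)(a'c')&=a(ca')c'=a\,(|c|\triangleright a')(c\triangleleft|a'|)\,c',\\
(ac)^*&=c^*a^*=(|c|^{-1}\triangleright a^*)(c^*\triangleleft|a|^{-1}).
\end{aligned}
$$

Finally, in any matched pair as in the statement, the product $(1\bowtie c)(a\bowtie1)$ gives $ca=(|c|\triangleright a)(c\triangleleft|a|)$. This determines $\triangleright$ and $\triangleleft$, and then (M2) determines $\blacktriangleright$ and $\blacktriangleleft$. ∎

## 4. Consequences and complements

Nothing in this section is used in Section 3. We first recover the structural results that were steps of the original proof [MPP, 3.21, 3.22], together with [MPP, 3.24].

Recall that (M1) makes the set $H\times K$ into a group $H\bowtie K$, with product

$$(h,k)(h',k')=\big(h(k\blacktriangleright h'),\,(k\blacktriangleleft h')k'\big).$$

This group is an exact factorization of $H$ and $K$ [T].

For a based ring $S$, let $S_e$ be the span of the basis elements of universal degree $e$. If $S$ is a fusion ring, then $S_e$ is the adjoint subring $S_{\rm ad}$, the smallest based subring containing $xx^*$ for all $x\in B(S)$ [GN, Theorem 3.5 and Corollary 3.7]. We use this fact only for the last sentence of the corollary.

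**Corollary 2.** *Let $R=A\bullet C$ be an exact factorization of based rings. Then*

$$U(R)\cong U(A)\bowtie U(C)\qquad\text{and}\qquad R_e=A_e\bullet C_e\cong A_e\otimes_{\mathbb Z}C_e.$$

*In particular, for fusion rings, $R_{\rm ad}=A_{\rm ad}\bullet C_{\rm ad}\cong A_{\rm ad}\otimes_{\mathbb Z}C_{\rm ad}$.*

*Proof.* By the product formula and (M2), the map $ac\mapsto(|a|,|c|)$ is a faithful grading of $R$ by $H\bowtie K$. It induces a surjective homomorphism $\pi\colon U(R)\to H\bowtie K$.

Restricting the universal grading of $R$ to $A$ and $C$ gives homomorphisms $i\colon H\to U(R)$ and $j\colon K\to U(R)$. The universal degree of $ac$ is $i(|a|)\,j(|c|)$, and every element of $U(R)$ is such a degree. Hence $(h,k)\mapsto i(h)j(k)$ is a left inverse of $\pi$, and $\pi$ is an isomorphism.

It follows that $R_e$ is spanned by the elements $ac$ with $|a|=e$ and $|c|=e$. Such $a$ and $c$ commute, since $ca=(e\triangleright a)(c\triangleleft e)=ac$. ∎

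**Remark 3 (the definition of exact factorization).** Read literally, [MPP, Definition 3.7] asks only that each element of $B(R)$ be uniquely of the form $ac$. That every product $ac$ is then a basis element follows from a standard argument (compare [G]), which we include.

Uniqueness and $x\cdot1=1\cdot x$ give $B(A)\cap B(C)=\{1\}$. Let $\tau(u)$ be the coefficient of $1$ in $u$. From $\tau(xy)=\delta_{y,x^*}$ we get $\tau(uv)=\tau(vu)$ for all $u,v\in R$, and $\tau(uv)=\tau(u)\tau(v)$ for $u\in A$ and $v\in C$. The sum of the squares of the coefficients of $ac$ is therefore

$$\tau\big((ac)^*ac\big)=\tau(a^*a\,cc^*)=\tau(a^*a)\,\tau(cc^*)=1.$$

These coefficients are non-negative integers, so $ac\in B(R)$.

For completeness we also verify the converse of Theorem 1, in any rank. This is a direct check, as in [MPP, Lemma 3.11 and Theorem 3.13], and we claim no novelty for it.

**Proposition 4.** *For every matched pair of based rings, $A\bowtie C$ is a based ring and an exact factorization of $A$ and $C$.*

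*Proof.* Write $h,h',h''$ for the degrees of $a,a',a''$, and $k,k'$ for those of $c,c'$. By (M2) and (M3), both bracketings of $(a\bowtie c)(a'\bowtie c')(a''\bowtie c'')$ equal

$$a\,(k\triangleright a')\Big(\big((k\blacktriangleleft h')k'\big)\triangleright a''\Big)\ \bowtie\ \Big(c\triangleleft\big(h'(k'\blacktriangleright h'')\big)\Big)(c'\triangleleft h'')\,c''.$$

The structure constants are non-negative by (M2). By (M4), the element $1\bowtie1$ is a unit, and $A\bowtie1$ and $1\bowtie C$ are copies of $A$ and $C$. With these identifications,

$$a\bowtie c=ac,\qquad ca=(k\triangleright a)(c\triangleleft h),\qquad (ac)^*=c^*a^*.$$

Apply $k$ to $1\le aa^*$ and $h$ to $1\le c^*c$. By (M3) and (M4), this gives $(k\triangleright a)^*=(k\blacktriangleleft h)\triangleright a^*$ and $(c\triangleleft h)^*=c^*\triangleleft(k\blacktriangleright h)$. Hence

$$(ca)^*=(c\triangleleft h)^*(k\triangleright a)^*=\big((k\blacktriangleleft h)^{-1}\triangleright(k\triangleright a)^*\big)\big((c\triangleleft h)^*\triangleleft(k\blacktriangleright h)^{-1}\big)=a^*c^*.$$

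So $*$ is an involution of the basis. It reverses products, because

$$\big(a(ca')c'\big)^*=c'^*(ca')^*a^*=c'^*a'^*c^*a^*=(a'c')^*(ac)^*.$$

Finally, $(ac)(a'c')^*=a(cc'^*)a'^*$. For $d\in B(C)$, all basis elements occurring in $a\,d\,a'^*$ have $C$-factor $d\triangleleft(h')^{-1}$, which equals $1$ only when $d=1$. So the coefficient of $1$ in $(ac)(a'c')^*$ is $\delta_{c,c'}\,\delta_{a,a'}$, as required. ∎

Together, Theorem 1 and Proposition 4 give a classification in any rank. Exact factorizations $A\bullet C$, up to isomorphisms that fix $A$ and $C$ pointwise, correspond bijectively to matched pairs over the universal gradings of $A$ and $C$.
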